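# Distinct distances from a single point, in space and in the integer lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Erdős's conjectures on distinct distances from a single point, for two classes of sets. If no circle contains more than $t\le n^{2/3}$ points of an $n$-point set in $\mathbb R^3$, then most of its points determine $\Omega(n^{2/3}/t^{1/2})$ distinct distances each. This yields the optimal exponent $2/3$ for every subset of $\mathbb Z^3$ of polynomial diameter. In the plane, most points of any $n$-point subset of the $N\times N$ grid determine
$$\Omega\left(\frac{n}{\sqrt{\log N\,\log(3N^2/n)}}\right)$$
distinct distances each. This is the conjectured $\Omega(n/\sqrt{\log n})$ at positive density, and $\Omega(n/\log n)$ at polynomial diameter. We do not settle either conjecture for arbitrary sets.

## 1 Introduction

Let $P$ be a set of $n\ge2$ points in $\mathbb R^d$. For a point $q$, let $D(q,P)$ be the number of distinct nonzero distances from $q$ to the points of $P$, and let $D(P)$ be the number of distinct nonzero distances within $P$. Erdős [4] conjectured that a section of the integer lattice minimizes $D(P)$, up to a constant factor. That is, $D(P)=\Omega(n/\sqrt{\log n})$ for $d=2$, and $D(P)=\Omega(n^{2/d})$ for $d\ge3$. The *pinned* conjecture asks for the same bounds on $D(q,P)$, for some $q\in P$. In the plane, Erdős also conjectured the bound for the average of $D(q,P)$ over $q\in P$.

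This problem motivates much of the work on incidences in three and higher dimensions, including that of Sharir and Solomon [12] on lines in two-dimensional varieties. Their starting point is the incidence bound behind the following result.

**Theorem 1 (Guth and Katz [5]).** *Every set $P$ of $n$ points in $\mathbb R^2$ satisfies $D(P)=\Omega(n/\log n)$.*

In 2026, Tidor, Yu and Zakharov [14] proved that $D(P)\ge n^{2/3-o(1)}$ in $\mathbb R^3$, and a preprint of OpenAI [9] gives $D(P)=\Omega(n^{2/d})$ for all $d\ge3$. These statements concern the total number of distances.

Less is known about a single point. In the plane, the exponent $0.864\ldots$ of Katz and Tardos [6] stood until another preprint of OpenAI [10] showed that, for each fixed $\varepsilon>0$, all but $o(n)$ points satisfy $D(q,P)\ge n^{1-\varepsilon}$. In $\mathbb R^3$, the recursion of Solymosi and Vu [13] gives the exponent $3/5$ when supplied with the optimal planar exponent. The point-sphere incidence bound of Clarkson et al. [2] gives the exponent $2/3$ when no three points are collinear, but this hypothesis excludes the lattice itself.

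Our main result restricts circles instead of lines, and so applies to the lattice. The *axis* of a circle is the line through its center perpendicular to its plane.

**Theorem 2.** *Let $P$ and $Q$ be sets of $n$ and $m\ge2$ points in $\mathbb R^3$, respectively, and let $t\ge1$. Assume that every circle whose axis passes through two points of $Q$ contains at most $t$ points of $P$. Then*
$$\frac1m\sum_{q\in Q}\bigl(D(q,P)+1\bigr)=\Omega\left(\min\left\{\frac{n^{1/2}m^{1/6}}{t^{1/2}},\ \frac nt\right\}\right),$$
*with an absolute constant of proportionality.*

Write $[N]=\{1,\dots,N\}$.

**Corollary 3.** *Fix $\varepsilon>0$ and $A\geq 1$, and let $P$ be a set of $n$ points in $\mathbb R^3$.*

*(a) If no circle contains more than $t$ points of $P$, where $1\le t\le n^{2/3}$, then all but at most $\varepsilon n$ points $q\in P$ satisfy $D(q,P)=\Omega_\varepsilon(n^{2/3}/t^{1/2})$.*

*(b) If $P\subseteq[N]^3$ with $N\le n^A$, then all but at most $\varepsilon n$ points $q\in P$ satisfy*
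$$D(q,P)\ge n^{2/3-O_{A,\varepsilon}(1/\log\log n)}.$$

In the plane the open question concerns logarithmic factors, and we use an arithmetic argument.

**Theorem 4.** *Let $P\subseteq[N]^2$ consist of $n\ge2$ points, and let $1\le x\le n$. Then all but at most $2x$ points $q\in P$ satisfy*
$$D(q,P)=\Omega\left(\frac{x}{\sqrt{\log(3N^2)\,\log(3N^2/x)}}\right),$$
*with an absolute constant of proportionality.*

Taking $x=\varepsilon n/2$ gives the following. (If $\varepsilon n<2$, the assertions are trivial.)

**Corollary 5.** *Fix $\varepsilon,\eta>0$ and $A\ge1$, and let $P\subseteq[N]^2$ consist of $n$ points. All but at most $\varepsilon n$ points $q\in P$ satisfy*

*(a) $D(q,P)=\Omega_{\varepsilon,\eta}(n/\sqrt{\log n})$, if $n\ge\eta N^2$;*

*(b) $D(q,P)\ge n/(\log n)^{1/2+o(1)}$, if $n\ge N^2\exp(-(\log N)^{o(1)})$;*

*(c) $D(q,P)=\Omega_{\varepsilon,A}(n/\log n)$, if $N\le n^A$.*

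These results compare with earlier work as follows.

(a) The exponent in Corollary 3(b) is optimal, since the grid $[N]^3$ has only $O(N^2)$ distances. The corollary is easy for dense subsets of the grid, where every sphere centered at a point of $P$ contains at most $n^{1/3+o(1)}$ points. Its content is that the exponent survives at every polynomial sparsity.

(b) Corollary 5(a) is the averaged pinned conjecture for subsets of the grid of positive density. It is tight, by Landau's theorem on sums of two squares. Theorem 4 improves on Theorem 1 whenever $n=N^{2-o(1)}$, even as a bound on $D(P)$.

(c) Corollary 5(c) gives the Guth–Katz bound at most individual points, for all lattice sets of polynomial diameter.

We fall short of the conjectures themselves. Theorem 2 loses a power of $n$ when circles can be polynomially rich, and Theorem 4 uses the integer coordinates in an essential way.

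The ingredients are largely known. For bounded $t$, the incidence estimate inside the proof of Theorem 2 is a case of the four-dimensional bound of Basu and Sombra [1]. We prove it directly to obtain the dependence on $t$. The congruence used for Theorem 4 is the one in the classical pigeonhole proof of the two-squares theorem. Such congruences have recently been applied to repeated distances [3, 7], and arithmetic also underlies [10]. Our way of combining them is a variant of Gallagher's larger sieve. We are not aware of earlier statements of Theorems 2 and 4.

## 2 Proofs of Theorems 2 and 4

### 2.1 Preliminaries: Partitions, circles, and primes

**Simplicial partitions.** A hyperplane *crosses* a relatively open simplex if it meets the simplex but does not contain it.

**Theorem 6 (Matoušek [8]).** *There is an absolute constant $C$ with the following property. Let $S$ be a set of $M$ points in $\mathbb R^4$, and let $2\le s<M$ be an integer. Then $S$ can be partitioned into classes $S_i$ with $s\le|S_i|<2s$, each contained in a relatively open simplex $\sigma_i$ of some dimension, so that every hyperplane crosses at most $C(M/s)^{3/4}$ of the simplices.*

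No general position is required. This matters here, since our hyperplanes will contain many points of $S$.

**Lattice points on circles.** The next lemma is a standard consequence of the divisor bound. A proof appears in the appendix.

**Lemma 7.** *For $N\ge16$, every circle in $\mathbb R^3$ contains at most $N^{O(1/\log\log N)}$ points of $[N]^3$.*

**A weight on moduli.** The letter $\ell$ always denotes a prime. Let $\mathcal D$ be the set of square-free positive integers all of whose prime factors are $1$ modulo $4$; it includes $1$. For $0<u\le1$ and $d\in\mathcal D$, put
$$J_u(d)=\prod_{\ell\mid d}(\ell^u-1).$$
For every positive integer $k$, expanding the product gives
$$\sum_{d\in\mathcal D,\ d\mid k}J_u(d)=\prod_{\ell\mid k,\ \ell\equiv1\ (4)}\ell^u\le k^u. \tag{1}$$

We also need the following mean value estimate, which is proved in the appendix. The essential point is its uniformity in $u$.

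**Lemma 8.** *There are absolute constants $c,x_0>0$ such that, for all $x\ge x_0$ and $0<u\le1$,*
$$\sum_{d\in\mathcal D,\ d\le x}J_u(d)\ge c\,x^{1+u}\min\left\{u,\ \sqrt{\frac{u}{\log x}}\right\}.$$

### 2.2 The proof in three dimensions

**Proof of Theorem 2.** Consider all spheres that are centered at a point of $Q$ and pass through a point of $P$, allowing radius zero. Their number $M$ satisfies
$$M\le\sum_{q\in Q}\bigl(D(q,P)+1\bigr).$$
They have two properties.

(i) Every point of $P$ lies on exactly $m$ of the spheres, one for each center.

(ii) Two distinct spheres share at most $t$ points of $P$. Indeed, concentric spheres are disjoint. Two spheres with different centers meet in at most one point, or in a circle whose axis contains both centers.

Represent the sphere with center $q$ and radius $\rho$ by the point $(q,\rho^2-|q|^2)\in\mathbb R^4$, and let $S$ be the resulting set of $M$ distinct points. Associate with $p\in P$ the hyperplane
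$$h_p=\{(y,z)\in\mathbb R^3\times\mathbb R \mid z+2p\cdot y=|p|^2\}.$$
A sphere passes through $p$ if and only if its representing point lies on $h_p$. By (i), $|S\cap h_p|=m$.

Put
$$s=\max\left\{4,\ \left\lceil(4C/m)^{4/3}M\right\rceil\right\}.$$
If $s<M$, partition $S$ by Theorem 6. Otherwise, take $S$ itself as the only class. In both cases every class has fewer than $2s$ points.

**Claim.** *For every $p\in P$, at most $m/2$ classes contain a point of $h_p$.*

**Proof.** If there is only one class, this holds because $m\ge2$. Otherwise, suppose that $S_i$ contains a point of $h_p$. Then $h_p$ either crosses $\sigma_i$ or contains it. The first alternative occurs for at most $C(M/s)^{3/4}\le m/4$ classes. In the second, $S_i$ accounts for at least $s$ of the $m$ points of $S\cap h_p$, so it occurs for at most $m/s\le m/4$ classes. $\Box$

Let $T$ be the number of ways to choose a point $p\in P$ and an unordered pair of distinct points of $S\cap h_p$ in a common class. Fix $p$, and put $m_i=|S_i\cap h_p|$. By the claim, $p$ contributes
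$$\sum_i\binom{m_i}2\ \ge\sum_{i:\ m_i\ge1}(m_i-1)\ \ge\ \frac m2$$
to $T$. On the other hand, there are at most $Ms$ pairs within classes, and by (ii) each is counted for at most $t$ points $p$. Hence
$$\frac{mn}2\le T\le tMs=O\left(tM+\frac{tM^2}{m^{4/3}}\right). \tag{2}$$
Therefore $M=\Omega(mn/t)$ or $M=\Omega(m^{7/6}n^{1/2}/t^{1/2})$. Dividing by $m$ proves the theorem. $\Box$

**Proof of Corollary 3.** We may assume that $\varepsilon<1$. Since $D(q,P)\ge1$, we may also assume that $n$ is large in terms of $\varepsilon$ and $A$.

For (a), let $Q$ consist of the $m=\lceil\varepsilon n\rceil$ points of $P$ with the smallest values of $D(q,P)$. The assumption $t\le n^{2/3}$ gives $n/t\ge n^{2/3}/t^{1/2}$. By Theorem 2, some $q\in Q$ satisfies
$$2D(q,P)\ge D(q,P)+1=\Omega\left(\varepsilon^{1/6}n^{2/3}/t^{1/2}\right).$$
The same bound then holds at every point of $P\setminus Q$. There are thus at most $m-1<\varepsilon n$ exceptions.

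For (b), Lemma 7 allows us to apply (a) with $t=n^{O_A(1/\log\log n)}$. $\Box$

### 2.3 The proof in the plane

**Proof of Theorem 4.** Since $D(q,P)\ge1$, we may assume that $x\ge x_0$. Put
$$X=3N^2,\qquad u=\frac1{\log(X/x)},\qquad W=\sum_{d\in\mathcal D,\ d\le x}J_u(d).$$
We have $0<u<1$, because $x\le n\le N^2$. For $q\in P$, let $\Delta_q$ be the set of nonzero squared distances from $q$ to $P$. It consists of $D(q,P)$ integers in $[1,X]$.

We first show that, for most $q$, the set $\Delta_q$ contains multiples of many moduli $d$. We then use (1) to limit the total weight of the moduli that a single element can serve.

Say that $q$ *misses* $d\in\mathcal D$ if no element of $\Delta_q$ is divisible by $d$.

**Claim.** *At most $d$ points of $P$ miss $d$.*

**Proof.** By the Chinese remainder theorem, there is an integer $j$ with $j^2\equiv-1\pmod d$. Color the point $(a,b)$ by the residue of $a+jb$ modulo $d$. If two distinct points have the same color, their difference $(a',b')$ satisfies
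$$a'^2+b'^2\equiv(a'+jb')(a'-jb')\equiv0\pmod d.$$
A point that misses $d$ is therefore the only point of $P$ with its color. There are only $d$ colors. $\Box$

Summing over $d\le x$, we obtain
$$\sum_{q\in P}\ \sum_{\substack{d\in\mathcal D,\ d\le x\\ q\text{ misses }d}}J_u(d)\le xW.$$
Hence the inner sum exceeds $W/2$ for at most $2x$ points $q$. For any other point $q$, the moduli that it does not miss have total weight at least $W/2$, and each of them divides an element of $\Delta_q$. By (1),
$$\frac W2\le\sum_{k\in\Delta_q}\ \sum_{d\in\mathcal D,\ d\mid k}J_u(d)\le D(q,P)\,X^u.$$
Our choice of $u$ gives $(x/X)^u=1/e$. Lemma 8 now yields
$$D(q,P)\ge\frac{c\,x}{2e}\min\left\{\frac1{\log(X/x)},\ \frac1{\sqrt{\log x\,\log(X/x)}}\right\}.$$
Both $\log x$ and $\log(X/x)$ are at most $\log X$. The minimum is therefore at least $(\log X\,\log(X/x))^{-1/2}$, as required. $\Box$

## 3 Discussion

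**(1)** The proof of Theorem 2 shows what a counterexample to the pinned conjecture in $\mathbb R^3$ must contain. Suppose that every point of $P$ determines at most $n^{2/3}/\Lambda$ distances, where $\Lambda\le n^{1/3}$ is large. Take $Q=P$. Then $M=O(n^{5/3}/\Lambda)$ and $s=O(n^{1/3}/\Lambda)$, so there are $O(n^2/\Lambda^2)$ pairs within classes, whereas $T\ge n^2/2$.

Consequently, there are $\Omega(n^2)$ triples $(p,q,q')\in P^3$ for which the circle through $p$ with axis $qq'$ contains $\Omega(\Lambda^2)$ points of $P$. We do not know how to exclude this for sets with few distances.

**(2)** Theorem 4 exceeds the conjectured denominator by a factor of order $\sqrt{\log(3N^2/n)}$ at polynomial diameter. The proof uses only moduli up to $n$, because beyond that the pigeonhole principle supplies no congruent pairs. It would be interesting to remove this factor.

**(3)** Our two lattice results depend very differently on the size of the coordinates. Theorem 4 gives $\Omega(n/\log N)$ for every $N$. In three dimensions, Lemma 7 gives the optimal exponent only for $N\le n^{o(\log\log n)}$. A natural next step is a bound of the form $n^{2/3}/(\log N)^{O(1)}$ for all subsets of $[N]^3$.

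## A Some proofs

**Proof of Lemma 7.** We may assume that the circle contains three points $p_0,p_1,p_2$ of $[N]^3$. Put
$$a=p_1-p_0,\qquad v=a\times(p_2-p_0),\qquad b=v\times a.$$
These are nonzero integer vectors. The vectors $a$ and $b$ are orthogonal, both are parallel to the plane of the circle, and $|b|^2=|v|^2|a|^2$.

The center $o$ is the unique solution of the integer linear system
$$v\cdot o=v\cdot p_0,\qquad 2(p_i-p_0)\cdot o=|p_i|^2-|p_0|^2\quad(i=1,2).$$
By Cramer's rule, there is a positive integer $w\le N^{O(1)}$ such that $wo$ is an integer vector of length at most $N^{O(1)}$.

A lattice point $p$ of the circle is determined by the two integers $y=w(p-o)\cdot a$ and $z=w(p-o)\cdot b$. They satisfy
$$z^2+|v|^2y^2=k,\qquad\text{where }k=|v|^2|a|^2\,|w(p_0-o)|^2.$$
Here $k$ is a positive integer, independent of $p$, and $k\le N^{O(1)}$.

Each solution gives a different algebraic integer $z+y\sqrt{-|v|^2}$ of norm $k$ in the imaginary quadratic field $\mathbb Q(\sqrt{-|v|^2})$. The ring of integers of this field has at most six units. It has at most $\tau(k)$ ideals of norm $k$, where $\tau$ is the divisor function. There are thus at most $6\tau(k)$ solutions, and the divisor bound [11] gives $6\tau(k)\le N^{O(1/\log\log N)}$. $\Box$

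**Proof of Lemma 8.** We use the following classical estimates, with absolute constants; see [11].

- For large $y$, the interval $(y/2,y]$ contains $\Omega(y/\log y)$ primes that are $1$ modulo $4$.
- For large $y$, we have $\sum_{\ell\le y}(\log\ell)/\ell\le2\log y$.
- For $y\ge2$, we have $\sum_{\ell\le y,\ \ell\equiv1\,(4)}1/\ell=\frac12\log\log y+O(1)$.

From now on, all primes are $1$ modulo $4$. Put
$$f(d)=\frac{J_u(d)}{d^u}=\prod_{\ell\mid d}(1-\ell^{-u}),\qquad F=\sum_{a\in\mathcal D,\ a\le x^{1/3}}\frac{f(a)}a.$$

Consider the products $d=a\ell$ with $a\in\mathcal D$, $a\le x^{1/3}$, and $x/(2a)<\ell\le x/a$. For large $x$ we have $\ell>x^{1/3}\ge a$, so these products are distinct elements of $\mathcal D$, none exceeding $x$. They satisfy $d^u\ge x^u/2$ and
$$f(\ell)\ge1-x^{-u/3}=\Omega(\min\{1,u\log x\}).$$
Each $a$ admits $\Omega(x/(a\log x))$ choices of $\ell$. Hence
$$\sum_{d\in\mathcal D,\ d\le x}J_u(d)=\Omega\left(x^{1+u}\min\left\{\frac1{\log x},\,u\right\}F\right). \tag{3}$$
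If $u\log x\le12$, the lemma follows from (3), because $F\ge1$. It remains to show that $F=\Omega(\sqrt{u\log x})$ when $u\log x>12$.

Put $y=x^{1/12}$ and $z=e^{1/u}$, so that $e\le z<y$, and let
$$Z=\prod_{\ell\le y}\left(1+\frac{f(\ell)}\ell\right).$$
Choose a random square-free integer $a$ by including each prime $\ell\le y$ independently, with probability $f(\ell)/(\ell+f(\ell))\le1/\ell$. Each possible value $a$ has probability $f(a)/(aZ)$. Moreover,
$$\mathbb E\log a\le\sum_{\ell\le y}\frac{\log\ell}\ell\le\frac16\log x.$$
By Markov's inequality, $a\le x^{1/3}$ with probability at least $1/2$. Thus $F\ge Z/2$.

Finally,
$$\log Z\ge\sum_{z<\ell\le y}\frac1\ell-\sum_{\ell>z}\frac1{\ell^{1+u}}-O(1).$$
The first sum equals $\frac12\log(u\log x)+O(1)$. To bound the second, split it over the intervals $(z^{2^i},z^{2^{i+1}}]$, for $i\ge0$. In the $i$-th interval, the sum of $1/\ell$ is $O(1)$, and $\ell^{-u}\le e^{-2^i}$. The second sum is therefore $O(1)$. It follows that $Z=\Omega(\sqrt{u\log x})$, which completes the proof. $\Box$
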